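# A short proof of consistency and asymptotic normality of the maximum pseudo-likelihood estimator for Gibbs point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billiot, Coeurjolly and Drouilhet (2006) obtained strong consistency and asymptotic normality of the maximum pseudo-likelihood estimator for stationary, locally stable Gibbs point processes. We give a direct proof, which uses no central limit theorem for dependent variables. One integration by parts and the ergodic theorem show that the characteristic function of the score asymptotically solves the Gaussian differential equation. Moments of order $2+\varepsilon$ replace those of order $3+\varepsilon$. As a complement, we show that the assumption of a positive definite asymptotic covariance follows from the other assumptions.

## 1. Introduction

The likelihood of a Gibbs point process involves a normalizing constant that can rarely be computed. The pseudo-likelihood of Besag (1975), defined for general point processes by Jensen and Møller (1991), does not. Its asymptotic theory is delicate because a Gibbs measure need not be unique or mixing. Guyon and Künsch (1992), for the Ising model, and Jensen and Künsch (1994), for pairwise interactions, saw that ergodicity suffices because the score is conditionally centred. Billiot, Coeurjolly and Drouilhet (2006), cited below as [BCD], treated general locally stable energies, including nearest-neighbour models. Extensions are due to Billiot et al. (2008), Coeurjolly and Drouilhet (2010) and Coeurjolly and Lavancier (2017).

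These works on point processes follow a common route. The score is cut into blocks. One bounds higher moments of the blocks, proves that they are exactly or nearly conditionally centred, and computes the limit of the variance. One then applies a separate central limit theorem for random fields, of the kind proved by Jensen and Künsch (1994), Comets and Janžura (1998) or Dedecker (1998). General theorems on minimum contrast estimators (Guyon, 1995) finish the argument.

Here the Georgii–Nguyen–Zessin formula is applied to the whole score. It expresses the derivative of the characteristic function through a spatial average, and the ergodic theorem gives the limit of that average. Conditional centring, third moments and the random field theorem are no longer needed. The same computation gives the limiting variance and shows when it vanishes, which settles the non-ergodic case. Apart from textbook probability, we quote only that formula, the ergodic theorem and the ergodic decomposition.

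Several ingredients are borrowed. Normal approximation by integration by parts is the Malliavin–Stein method: see Peccati et al. (2010) and Last et al. (2024) for Poisson processes and, closest to our setting, Torrisi (2017) for processes with a Papangelou intensity. The differential equation for the characteristic function goes back to Tikhomirov (1980); see also Bolthausen (1982). Our expression for the variance is a compact form of that of Coeurjolly and Rubak (2013). Consistency is proved by the classical argument of Wald (1949).

Section 2 recalls Gibbs processes and the integration by parts. Section 3 introduces the estimator and the ergodic tools. The two main results of [BCD] are proved in Sections 4 and 5, in any dimension, and Remarks 1 and 2 record the small corrections their statements need. Section 6, on which these proofs do not depend, removes one assumption and discusses examples.

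## 2. Background on Gibbs point processes

### 2.1. Energies and Gibbs measures

A configuration $\varphi$ is a locally finite subset of $\mathbb R^d$. We write $\varphi_B=\varphi\cap B$, $B(x,\rho)$ for a closed ball, and $\pi_B$ for the law of the unit Poisson process on $B$. All sets and functions are assumed measurable. A function $f(x,\varphi)$ is called

- *covariant* if $f(x+z,\varphi+z)=f(x,\varphi)$ for all $z$;
- *local*, with range $\rho$, if it depends on $\varphi$ only through $\varphi_{B(x,\rho)}$;
- *quasi-local* if it is a uniform limit of local functions.

An energy is a real function $V$ on finite configurations, with $V(\emptyset)=0$. The local energy is $V(x|\varphi)=V(\varphi\cup x)-V(\varphi)$. The framework of [BCD] consists of $\mathbf E_1$, $\mathbf E_3$ and one version of $\mathbf E_2$, which also extends the local energy to infinite configurations.

- $\mathbf E_1$: $V$ is translation invariant.
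- $\mathbf E_2^{loc}$: $V(x|\varphi)$ is local, with range $R>0$.
- $\mathbf E_2^{qloc}$: $V(x|\varphi_{B(x,\rho)})\to V(x|\varphi)$ uniformly as $\rho\to\infty$.
- $\mathbf E_3$: $V(x|\varphi)\ge -K$ for a constant $K\geq 0$.

The law $P$ of a point process $\Phi$ is a Gibbs measure if, for each bounded $B$, the law of $\Phi_B$ given $\Phi_{B^c}$ has a $\pi_B$-density proportional to $\xi\mapsto e^{-V(\xi|\Phi_{B^c})}$. Here $V(\xi|\varphi)$ is the sum of the local energies spent in inserting the points of $\xi$ one by one. This density is positive, so

$$\text{the law of }\Phi_B\text{ has the same null sets as }\pi_B. \tag{1}$$

### 2.2. The Georgii–Nguyen–Zessin formula and integration by parts

Put $\lambda(x,\varphi)=e^{-V(x|\varphi)}$. Inside integrals we omit the argument $(x,\Phi)$. Every Gibbs measure satisfies

$$E\sum_{x\in\Phi}f(x,\Phi\setminus x)=E\int\lambda f\,dx\qquad\text{for all }f\ge0 \tag{2}$$

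(Georgii, 1976; Nguyen and Zessin, 1979b). Iterating (2) bounds the $k$-th factorial moment of $|\Phi_B|$ by $(e^K|B|)^k$, so $|\Phi_B|$ has moments of all orders. "Almost everywhere" (a.e.) refers to $dx\otimes P$. By (2), a property that holds a.e. also holds almost surely at all pairs $(x,\Phi\setminus x)$ with $x\in\Phi$.

For bounded $B$, define the *innovation* of $f$ and its total variation by

$$M_B(f)=\sum_{x\in\Phi_B}f(x,\Phi\setminus x)-\int_B\lambda f\,dx,\qquad T_B(f)=\sum_{x\in\Phi_B}|f(x,\Phi\setminus x)|+\int_B\lambda|f|\,dx,$$

with $M_B(f)=0$ where $T_B(f)=\infty$. For a function $F$ of the configuration, let $D_xF(\varphi)=F(\varphi\cup x)-F(\varphi)$. Apply (2) to $\mathbf 1_B(x)f(x,\varphi)F(\varphi\cup x)$, first in absolute value. This gives

$$E\big[T_B(f)\,|F|\big]=E\int_B\lambda|f|\,\big(|F(\Phi\cup x)|+|F(\Phi)|\big)\,dx \tag{3}$$

and, when (3) is finite, the integration by parts formula

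$$E\big[M_B(f)\,F\big]=E\int_B\lambda f\,D_xF\,dx. \tag{4}$$

## 3. Statistical model and inference method

### 3.1. Model and pseudo-likelihood

Let $\Theta\subset\mathbb R^p$ be open and bounded. Let $V_\theta$, $\theta\in\overline\Theta$, be energies satisfying $\mathbf E_1$–$\mathbf E_3$. As in the proofs of [BCD], $K$ and $R$ do not depend on $\theta$. The process $\Phi$ follows a stationary Gibbs measure $P$ for $V_{\theta^\star}$, where $\theta^\star\in\Theta$. It is not assumed to be ergodic.

Unless a single configuration is given as its argument, $V_\theta$ stands for the local energy $V_\theta(x|\varphi)$. We put $\lambda_\theta=e^{-V_\theta}$ and $\lambda=\lambda_{\theta^\star}$. The negative log-pseudo-likelihood on $B$ is

$$L_B(\theta)=\int_B\lambda_\theta\,dx+\sum_{x\in\Phi_B}V_\theta(x|\Phi\setminus x).$$

For domains $\Lambda_n$ of volume $v_n$, let $U_n=L_{\Lambda_n}/v_n$. The estimator $\hat\theta_n$ is any measurable minimizer of $U_n$, over $\Theta$ or over $\overline\Theta$.

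Fix $a>0$ and let $\Delta_i=a\,(i+[-\frac12,\frac12)^d)$ for $i\in\mathbb Z^d$. (Our $R$ and $a$ are the $D$ and $\widetilde D$ of [BCD].) Two kinds of domains are considered.

- $\mathbf C_1$: $\Lambda_n\to\mathbb R^d$ is a regular sequence in the sense of Nguyen and Zessin (1979a), for instance a sequence of growing cubes.
- $\mathbf N_1$: $\Lambda_n=\bigcup_{i\in I_n}\Delta_i$ with $I_n$ finite, $v_n\to\infty$ and $|\partial\Lambda_n|/v_n\to0$.

Under $\mathbf N_1$, only $o(v_n)$ cells of $\Lambda_n$ lie within any fixed distance of $\Lambda_n^c$.

### 3.2. Main statistical tools

Let $G=\mathbb R^d$ when working under $\mathbf C_1$, and $G=a\mathbb Z^d$ when working under $\mathbf N_1$. *Ergodic* means invariant and ergodic under the translations in $G$. For covariant $f$, put

$$\bar Ef=a^{-d}\,E\int_{\Delta_0}f\,dx,$$

which equals $Ef(0,\Phi)$ for a stationary measure. We use two classical results.

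**Ergodic decomposition** (Preston, 1976; Georgii, 1988, Chapter 14). *A stationary Gibbs measure is a mixture of ergodic Gibbs measures for the same energy, called its components.*

**Ergodic theorem** (Nguyen and Zessin, 1979a; Tempelman, 1992). *Let $P$ be an ergodic Gibbs measure and let $f$ be covariant with $\bar E|f|<\infty$. Then, almost surely under $\mathbf C_1$ and in $L^1$ under $\mathbf N_1$,*

$$\frac1{v_n}\int_{\Lambda_n}f\,dx\to\bar Ef,\qquad\frac1{v_n}\sum_{x\in\Phi_{\Lambda_n}}f(x,\Phi\setminus x)\to\bar E[\lambda f]. \tag{5}$$

*More generally, under $\mathbf N_1$, if $X_0\in L^1$ and $X_i$ is its translate by $ai$, then $|I_n|^{-1}\sum_{i\in I_n}X_i\to EX_0$ in $L^1$.*

The second limit in (5) has been evaluated by (2).

**Lemma 1.** *Let $P$ be ergodic. Let $f_\theta$ be covariant and a.e. continuous in $\theta$ on a compact set, with $\bar E\sup_\theta|f_\theta|<\infty$. Then (5) holds uniformly in $\theta$, almost surely under $\mathbf C_1$ and in probability under $\mathbf N_1$. The limits are continuous in $\theta$.*

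*Proof.* Let $m_n$ be either average in (5) and $m$ its limit. Put $w_\delta=\sup_{|\theta-\theta'|\le\delta}|f_\theta-f_{\theta'}|$. By dominated convergence $m(w_\delta)\to0$ as $\delta\to0$, which gives the continuity. For a finite $\delta$-net $S$,

$$\sup_\theta|m_n(f_\theta)-m(f_\theta)|\le\max_{\theta\in S}|m_n(f_\theta)-m(f_\theta)|+m_n(w_\delta)+m(w_\delta),$$

and the right side tends to $2m(w_\delta)$. ∎

Integrability conditions and a.e. statements pass from $P$ to almost every component. The next lemma transfers the non-degeneracy conditions.

**Lemma 2.** *If a quasi-local function vanishes a.e. for one Gibbs measure, it vanishes a.e. for all of them.*

*Proof.* Choose local $f_k$ with $|f-f_k|\le1/k$. Then $f=0$ a.e. if and only if $|f_k|\le1/k$ a.e. for every $k$. By (1), this condition does not depend on the Gibbs measure. ∎

## 4. Consistency of the estimator

In this section $\mathbf E_2^{qloc}$ is enough. The remaining assumptions are the following.

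- $\mathbf C_2$: $\bar E|V_\theta|<\infty$ for every $\theta$.
- $\mathbf C_3$: $P\big(V_\theta(0|\Phi)\ne V_{\theta^\star}(0|\Phi)\big)>0$ for every $\theta\in\overline\Theta\setminus\{\theta^\star\}$.
- $\mathbf C_4$: There are $c>0$ and a covariant $g$ with $\bar E|g|<\infty$ such that, a.e., $|V_\theta-V_{\theta'}|\le|\theta-\theta'|^c\,g$ for all $\theta,\theta'$.

**Remark 1.** In [BCD] the assumptions are written on the open set $\Theta$, but the boundary has to be included. Take $V_\theta(\varphi)=|\varphi|\sin\theta$, $\Theta=(-1,\pi)$ and $\theta^\star=0$. All the assumptions hold on $\Theta$. Yet $U_n$ has a minimizer near $\pi$ whenever $|\Phi_{\Lambda_n}|/v_n$ is slightly below $1$, which has limiting probability $1/2$. Billiot et al. (2008) and Coeurjolly and Drouilhet (2010) work with a compact parameter set. For exponential families, the assumptions on $\Theta$ extend to $\overline\Theta$ by linearity.

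**Proposition 1.** *Under $\mathbf C_1$–$\mathbf C_4$, $\hat\theta_n\to\theta^\star$ almost surely. With $\mathbf N_1$ in place of $\mathbf C_1$, the convergence holds in probability.*

*Proof.* Almost every component inherits $\mathbf C_2$ and $\mathbf C_4$. By $\mathbf C_3$ and Lemma 2, under no component does $V_\theta-V_{\theta^\star}$ vanish a.e. for a $\theta\neq\theta^\star$. We may therefore take $P$ ergodic.

We have $\lambda_\theta\le e^K$ and $|V_\theta|\le|V_{\theta^\star}|+(\operatorname{diam}\Theta)^c g$. By Lemma 1, $U_n$ converges uniformly on $\overline\Theta$ to the continuous function $U(\theta)=\bar E[\lambda_\theta+\lambda V_\theta]$. With $s=V_\theta-V_{\theta^\star}$,

$$U(\theta)-U(\theta^\star)=\bar E\big[\lambda\,(e^{-s}-1+s)\big],$$

which is positive for $\theta\ne\theta^\star$. Since $U(\hat\theta_n)\le U(\theta^\star)+2\sup|U_n-U|$ and $\overline\Theta$ is compact, $\hat\theta_n\to\theta^\star$. ∎

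## 5. Asymptotic normality of the estimator

We now assume $\mathbf E_2^{loc}$ and $\mathbf N_1$. Dots denote derivatives in $\theta$, taken at $\theta^\star$ when no parameter is shown. The score is an innovation:

$$\dot L_B=M_B(\dot V).$$

Let $Z_i(\theta)=\dot L_{\Delta_i}(\theta)$, $Z_i=Z_i(\theta^\star)$ and $r=\lfloor R/a\rfloor+1$. On $\mathbb Z^d$ we use the maximum norm.

- $\mathbf N_2$: $\bar E|\dot V|^q<\infty$ for some $q>2$, and $\bar E|\ddot V|<\infty$.
- $\mathbf N_3$: The symmetric matrix $\Sigma=a^{-d}\sum_{|j|\le r}E[Z_0Z_j^T]$ is positive definite.
- $\mathbf N_4$: $P\big(y^T\dot V(0|\Phi)\ne0\big)>0$ for every $y\ne0$.
- $\mathbf N_5$: On a closed ball $\mathcal V\subset\Theta$ centred at $\theta^\star$, $V_\theta$ is twice continuously differentiable and, a.e.,
$$|\dot V_\theta-\dot V|\le|\theta-\theta^\star|^{c_1}g_1,\qquad|\ddot V_\theta-\ddot V|\le|\theta-\theta^\star|^{c_2}g_2,$$
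where $c_1,c_2>0$ and $g_1,g_2\geq 0$ are covariant with $\bar E[g_1^2+g_2]<\infty$.

The matrix $\Sigma$ is estimated by means of

$$\hat\Sigma_n(\theta)=\frac1{v_n}\sum_{i,j\in I_n,\ |i-j|\le r}Z_i(\theta)Z_j(\theta)^T.$$

**Proposition 2.** *Assume $\mathbf N_1$–$\mathbf N_5$, and that $\hat\theta_n\to\theta^\star$ in probability, as Proposition 1 guarantees under $\mathbf C_2$–$\mathbf C_4$. Then $\hat\Sigma_n(\hat\theta_n)$ is positive definite with probability tending to one, and*

$$v_n^{1/2}\;\hat\Sigma_n(\hat\theta_n)^{-1/2}\;\ddot U_n(\hat\theta_n)\,(\hat\theta_n-\theta^\star)\ \xrightarrow{\ d\ }\ \mathcal N(0,\mathrm{Id}). \tag{6}$$

**Remark 2.** In [BCD], $\mathbf N_2$ requires $q>3$. Consistency is used in their proof without being listed in the statement, and the example of Remark 1 shows that it is needed. Their $\hat\Sigma_n$ is printed with an extra factor $\widetilde D^{-2}$, which is corrected in Billiot et al. (2008).

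Let $\mathcal H$ be the set of real, covariant, local functions $h$ with $\bar E|h|^q<\infty$ for some $q>2$. Given $h\in\mathcal H$, choose a range $\rho\ge R$ for it, write $B_x=B(x,\rho)$, and define

$$h^\sharp(x,\varphi)=D_xM_{B_x}(h)(\varphi),\qquad\tilde h(x,\varphi)=T_{B_x}(h)(\varphi\cup x)+T_{B_x}(h)(\varphi).$$

Both functions are covariant and local, with range $2\rho$. The first is the change in the innovation caused by inserting $x$. Indeed, this insertion affects neither $h(z,\cdot)$ nor $\lambda(z,\cdot)$ for $z\notin B_x$. So for every bounded $B$, wherever $T_B(h)$ and $\tilde h$ are finite,

$$|D_xM_B(h)|\le\tilde h,\qquad\text{and}\qquad D_xM_B(h)=h^\sharp\quad\text{if }B_x\subset B. \tag{7}$$

Write $M_n=M_{\Lambda_n}$ and

$$\langle f,h\rangle=\bar E[\lambda f h^\sharp].$$

**Lemma 3.** *Let $P$ be a $G$-invariant Gibbs measure and let $f,h\in\mathcal H$.*

*(a) $T_B(f)\in L^2$ for every bounded $B$, and $\bar E[\lambda|f|\tilde h]<\infty$. In particular, (7) holds a.e.*

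*(b) Let $P$ be ergodic, and let $\psi_n:\mathbb R\to\mathbb C$ satisfy $|\psi_n(u)|\le|u|$ and $\psi_n(u)\to u$ for every $u$. Then*

$$\frac1{v_n}\int_{\Lambda_n}\lambda f\,\psi_n\big(D_xM_n(h)\big)\,dx\to\langle f,h\rangle\quad\text{in }L^1.$$

*Proof.* (a) The integral in $T_B(f)$ is in $L^q$ by Jensen's inequality. The sum is at most

$$|\Phi_B|\,\Big(\sum_{x\in\Phi_B}|f(x,\Phi\setminus x)|^q\Big)^{1/q}.$$

The first factor has all moments and the second is in $L^q$ by (2), so the product is in $L^2$. Next, with $B=\bigcup_{x\in\Delta_0}B_x$, formula (3) gives

$$a^d\,\bar E[\lambda|f|\tilde h]\le E[T_{\Delta_0}(f)\,T_B(h)]<\infty.$$

The case $f=1$ shows that $\tilde h<\infty$ a.e.

(b) By (7), $D_xM_n(h)=h^\sharp$ except on $o(v_n)$ cells. Replacing $\psi_n(D_xM_n(h))$ by $h^\sharp$ therefore changes the average, in $L^1$, by at most

$$\bar E\big[\lambda|f|\,|\psi_n(h^\sharp)-h^\sharp|\big]+o(1)\,\bar E[\lambda|f|\tilde h].$$

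This tends to $0$ by dominated convergence. Now apply (5) to $\lambda fh^\sharp$. ∎

**Lemma 4.** *Let $P$ be ergodic, $h\in\mathcal H$ and $\sigma^2=\langle h,h\rangle$.*

*(a) $\sigma^2\ge0$, with equality only if $h^\sharp=0$ a.e.*

*(b) $v_n^{-1/2}M_n(h)$ converges in distribution to $\mathcal N(0,\sigma^2)$.*

*Proof.* (a) Formula (4) with $F=M_n(h)$ and Lemma 3 with $\psi_n(u)=u$ give

$$v_n^{-1}E[M_n(f)M_n(h)]\to\langle f,h\rangle\qquad\text{for all }f,h\in\mathcal H.$$

Hence $\sigma^2\ge0$ and $\langle f,h\rangle^2\le\langle f,f\rangle\,\sigma^2$. If $\sigma^2=0$, the choice $f=\operatorname{sign}h^\sharp\in\mathcal H$ yields $\bar E[\lambda|h^\sharp|]=0$.

(b) Fix $t\in\mathbb R$ and put $\tau=tv_n^{-1/2}$, $F=e^{\mathrm i\tau M_n(h)}$ and $\chi_n(t)=EF$. Then

$$D_xF=\mathrm i\tau F\,\psi_n\big(D_xM_n(h)\big),\qquad\text{where }\psi_n(u)=\int_0^ue^{\mathrm i\tau s}\,ds.$$

By (4),

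$$\chi_n'(t)=\mathrm i\,v_n^{-1/2}E[M_n(h)F]=-t\,E\Big[F\cdot\frac1{v_n}\int_{\Lambda_n}\lambda h\,\psi_n\big(D_xM_n(h)\big)\,dx\Big].$$

Since $|F|=1$, Lemma 3 shows that $\eta_n(t)=\chi_n'(t)+\sigma^2t\chi_n(t)$ tends to $0$. Moreover $|\eta_n(t)|\le2|t|\,\bar E[\lambda|h|\tilde h]$. By dominated convergence,

$$e^{\sigma^2t^2/2}\chi_n(t)-1=\int_0^te^{\sigma^2s^2/2}\,\eta_n(s)\,ds\to0,$$

and Lévy's continuity theorem concludes. ∎

**Proof of Proposition 2.**

*Reduction to the ergodic case.* For $y\in\mathbb R^p$ let $h=y^T\dot V\in\mathcal H$, with range $R$. The set $B=\bigcup_{|j|\le r}\Delta_j$ contains $B_x$ for every $x\in\Delta_0$. So (4) and (7) give

$$y^T\Sigma y=a^{-d}E[M_{\Delta_0}(h)M_B(h)]=\langle h,h\rangle. \tag{8}$$

This holds for $P$, and for almost every component with its own matrix $\Sigma$. Suppose that (8) vanishes for such a component. Then $h^\sharp=0$ a.e. for that component by Lemma 4(a), hence for $P$ by Lemma 2. Thus (8) vanishes for $P$, and $y=0$ by $\mathbf N_3$.

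Almost every component therefore inherits $\mathbf N_3$, as well as $\mathbf N_2$ and $\mathbf N_5$. By Lemma 2 it inherits $\mathbf N_4$, in the form that $y^T\dot V$ does not vanish a.e. for $y\neq0$. Convergence in distribution can be checked along subsequences, so we may assume that $\hat\theta_n\to\theta^\star$ almost surely, and this is inherited too. If (6) holds for almost every component, it holds for $P$ by dominated convergence. From now on $P$ is ergodic.

*Taylor expansion.* By $\mathbf N_2$ and $\mathbf N_5$,

$$\bar E\sup_{\theta\in\mathcal V}\big(|\dot V_\theta|^2+|\ddot V_\theta|\big)<\infty. \tag{9}$$

This justifies differentiating under the integral sign:

$$\ddot L_B(\theta)=\int_B(\dot V_\theta\dot V_\theta^T-\ddot V_\theta)\,\lambda_\theta\,dx+\sum_{x\in\Phi_B}\ddot V_\theta(x|\Phi\setminus x).$$

By Lemma 1, $\ddot U_n$ converges in probability, uniformly on $\mathcal V$, to a continuous limit. At $\theta^\star$ the terms in $\ddot V$ cancel and the limit is $A=\bar E[\lambda\dot V\dot V^T]$, which is positive definite by $\mathbf N_4$. With probability tending to one, $\hat\theta_n$ is interior to $\mathcal V$, and then

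$$0=\dot U_n(\hat\theta_n)=v_n^{-1}M_n(\dot V)+A_n(\hat\theta_n-\theta^\star),\qquad A_n=\int_0^1\ddot U_n\big(\theta^\star+s(\hat\theta_n-\theta^\star)\big)\,ds.$$

Both $A_n$ and $\ddot U_n(\hat\theta_n)$ tend to $A$ in probability. By Lemma 4(b), (8) and the Cramér–Wold device, $v_n^{-1/2}M_n(\dot V)\xrightarrow{d}\mathcal N(0,\Sigma)$. Hence

$$v_n^{1/2}\,\ddot U_n(\hat\theta_n)(\hat\theta_n-\theta^\star)\xrightarrow{\ d\ }\mathcal N(0,\Sigma),\qquad v_n|\hat\theta_n-\theta^\star|^2=O_P(1). \tag{10}$$

*Estimation of $\Sigma$.* Apply the ergodic theorem to $X_i=\sum_{|j-i|\le r}Z_iZ_j^T$. The terms with $i\in I_n$ and $j\notin I_n$ are $o(v_n)$ in number and bounded in $L^1$, so $\hat\Sigma_n(\theta^\star)\to\Sigma$ in $L^1$.

By (9), the variables $Y_i=\sup_{\mathcal V}\|\ddot L_{\Delta_i}(\theta)\|$ are integrable, and they are identically distributed. Thus $\sum_{I_n}Y_i=O_P(v_n)$. Also $\max_{I_n}Y_i=o_P(v_n)$, because $|I_n|\,P(Y_0>\varepsilon v_n)\to0$. The mean value inequality and (10) give, when $\hat\theta_n\in\mathcal V$,

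$$e_n^2:=\frac1{v_n}\sum_{i\in I_n}|Z_i(\hat\theta_n)-Z_i|^2\le v_n|\hat\theta_n-\theta^\star|^2\cdot\frac{\max_{I_n} Y_i}{v_n}\cdot\frac{\sum_{I_n} Y_i}{v_n}=o_P(1).$$

Since $s_n^2:=v_n^{-1}\sum_{I_n}|Z_i|^2=O_P(1)$, the Cauchy–Schwarz inequality yields

$$\|\hat\Sigma_n(\hat\theta_n)-\hat\Sigma_n(\theta^\star)\|\le(2r+1)^d\,e_n(e_n+2s_n)=o_P(1).$$

So $\hat\Sigma_n(\hat\theta_n)\to\Sigma$ in probability, and (6) follows from (10). ∎

**Remark 3.** We have taken the energies finite, as $\mathbf C_2$ and $\mathbf N_2$ presuppose. A fixed hard core of radius at most $R$ can be added. Multiply $\lambda_\theta$ by the indicator that $x$ respects the hard core, and restrict $\pi_B$ in (1) to admissible configurations. Let "a.e.", $\mathbf C_3$ and $\mathbf N_4$ refer to the pairs $(x,\varphi)$ with $\lambda>0$. The proofs of Propositions 1 and 2 are then unchanged.

## 6. A complement and some examples

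### 6.1. Assumption $\mathbf N_3$ is redundant

In [BCD], $\mathbf N_3$ is checked for one model by a long geometric argument. Billiot et al. (2008) check a sufficient condition model by model, and expect it to hold whenever the model is well parametrized. For finite energies, integration by parts gives positive definiteness in general.

**Proposition 3.** *Under $\mathbf E_1$, $\mathbf E_2^{loc}$, $\mathbf E_3$, $\mathbf N_2$ and $\mathbf N_5$, Assumption $\mathbf N_4$ implies $\mathbf N_3$.*

*Proof.* Suppose that $y^T\Sigma y\le0$, and let $h=y^T\dot V$. The matrix $\Sigma$ is the average of those of the components. So (8), Lemma 4(a) and (1) show that $h^\sharp=0$ a.e. for the Poisson process. We transfer this identity to a finite system.

On the torus $\mathbb T=\mathbb R^d/(5R\,\mathbb Z)^d$, define $V_\theta(x|\varphi)$, $\lambda$, $h$ and $h^\sharp$ by extending $\varphi$ periodically. Balls of radius $2R$ embed in $\mathbb T$. The sum $V_\theta(x|\varphi)+V_\theta(z|\varphi\cup x)$ is symmetric in $x$ and $z$. If they are more than $R$ apart, this follows from locality. Otherwise only points of $B(x,2R)$ are involved, and it is the corresponding identity in $\mathbb R^d$. Inserting the points of $\varphi$ in any order therefore defines a translation invariant energy $V^{\mathbb T}_\theta(\varphi)$ with these local energies.

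Let $P_{\mathbb T}$ have $\pi_{\mathbb T}$-density proportional to $e^{-V^{\mathbb T}_{\theta^\star}(\varphi)}\le e^{K|\varphi|}$. This finite Gibbs process satisfies (2), hence (4).

We check that $h$ is integrable under $P_{\mathbb T}$. Let $B=B(0,R)$. Under $P$, the set $B(0,2R)\setminus B$ contains no point with positive probability. Given this event, $\Phi_B$ has density proportional to $e^{-V_{\theta^\star}(\xi)}$. Hence

$$\int|h(0,\xi)|\,e^{-V_{\theta^\star}(\xi)}\,\pi_B(d\xi)<\infty.$$

Inserting the points of $\varphi_B$ first shows that $V^{\mathbb T}_{\theta^\star}(\varphi)\ge V_{\theta^\star}(\varphi_B)-K|\varphi\setminus B|$. So $E_{\mathbb T}|h(0,\Phi)|<\infty$, and $T_{\mathbb T}(h)$ is integrable.

Now $D_xM_{\mathbb T}(h)=h^\sharp=0$ a.e. By induction on the number of points, $M_{\mathbb T}(h)$ is almost surely constant. The constant is $0$, by (4) with $F=1$. The function $H=y^T\dot V^{\mathbb T}$ satisfies $D_xH=h$, so (4) with $F=\arctan H$ gives

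$$0=E_{\mathbb T}\int_{\mathbb T}\lambda h\,\big(\arctan(H+h)-\arctan H\big)\,dx.$$

The integrand is positive wherever $h\ne0$. Thus $h=0$ a.e. for the Poisson process, and for $P$ by (1). Assumption $\mathbf N_4$ forces $y=0$. ∎

### 6.2. Exponential families and nearest-neighbour models

**Corollary.** *Let $V_\theta(x|\varphi)=\theta^Tu(x|\varphi)$ satisfy $\mathbf E_1$ and $\mathbf E_3$. Suppose that no nontrivial linear combination of the coordinates of $u(0|\Phi)$ vanishes almost surely.*

*(a) Under $\mathbf E_2^{qloc}$ and $\mathbf C_1$, if $u(0|\Phi)\in L^1$, then $\hat\theta_n\to\theta^\star$ almost surely.*

*(b) Under $\mathbf E_2^{loc}$ and $\mathbf N_1$, if $u(0|\Phi)\in L^q$ for some $q>2$, then (6) holds.*

*Proof.* Here $\dot V_\theta=u$ and $\ddot V_\theta=0$. The moment conditions give $\mathbf C_2$ and $\mathbf C_4$ (with $c=1$ and $g=|u|$), and in case (b) also $\mathbf N_2$ and $\mathbf N_5$. Linear independence gives $\mathbf C_3$ and $\mathbf N_4$. Apply Propositions 1–3. ∎

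The main example of [BCD] is the $\beta$-Delaunay model with multi-Strauss interaction. There $u$ is bounded and local, and its coordinates are linearly independent ([BCD], Section 6.1), so the corollary applies. The same paper mentions variants based on the circumradius or the smallest angle of Delaunay triangles, and leaves $\mathbf N_3$ unverified for them. By Proposition 3, it needs no separate verification.
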